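\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\def\AA{\mathbb A}\def\CC{\mathbb C}\def\GG{\mathbb G}\def\ZZ{\mathbb Z}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fg{\mathfrak g}\def\fl{\mathfrak l}
\def\fp{\mathfrak p}\def\ft{\mathfrak t}\def\fu{\mathfrak u}
\def\cL{\mathcal L}\def\cO{\mathcal O}
\def\SL{\mathrm{SL}}\def\tZ{\widetilde Z}\def\git{/\!/}\def\reg{\mathrm{reg}}

\title[Algebraic symplectic analogues of unipotent quotients]{Algebraic symplectic analogues of quotients by maximal unipotent subgroups}
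\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doran and Hoskins constructed an algebraic symplectic analogue of an open part of an additive quotient of affine space, and showed that it is birational to a reductive analogue. We construct an affine analogue of the whole quotient $X\git U$, where $U$ is a maximal unipotent subgroup of a connected reductive group $G$ and $X$ is any smooth affine $G$-variety. It is of finite type and has symplectic singularities. When the generic stabiliser in $T^*X$ is finite, we show that the invariant ring of the zero level set of the $U$-moment map is finitely generated if and only if this level set is normal, and we determine exactly when the map to the reductive analogue is an isomorphism. For representations of the additive group, up to trivial summands, finite generation fails in exactly one case and the isomorphism in exactly two.
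\end{abstract}

\maketitle

\section{Introduction}

The algebraic symplectic analogue of a quotient is obtained by lifting the action to the cotangent bundle and taking the quotient of the zero level set of the moment map. For a unipotent group, it is not clear that this produces a variety. Even if the action on the cotangent bundle extends to a reductive group, the action on the level set does not, and the level set carries invariants which are not restrictions of ambient ones.

Doran and Hoskins \cite{DH} studied this problem for a representation $V$ of $\GG_a\subset\SL_2$, with zero level set $H\subset T^*V$. They found that $\CC[H]^{\GG_a}$ is finitely generated for $V=\sym^2\CC^2$ but not for $V=\sym^1\CC^2$, and in general they worked with the quotient of an open subset of $H$. Their comparison theorem \cite[Theorem 4.4]{DH} states that this quotient is birationally symplectomorphic to the reduction of $T^*(V\times\AA^2)$ by $\SL_2$. Hence it is hyperk\"ahler on a dense open subset, and they expected such a structure always to exist outside codimension two.

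For a maximal unipotent subgroup $U$ of a reductive group $G$, most work concerns the universal implosion $Q=\spec\CC[T^*(G/U)]$ of Dancer, Kirwan and Swann \cite{DKS}, which is the reduction of $T^*G$ by $U$. It is of finite type by Ginzburg and Riche \cite{GR}, and it has symplectic singularities by Jia \cite{Jia} for $\SL_n$ and Gannon \cite{Gan} in general. Fu and Liu \cite{FL} extended this to horospherical spaces, Kononenko \cite{Kon} treated compactifications of reductive groups, and Crooks and Mayrand \cite{CM} constructed a stratified hyperk\"ahler structure on $Q$. For another Hamiltonian $G$-variety $M$, one usually avoids the $U$-invariants by defining the implosion $M_{\mathrm{impl}}$ as the reduction of $M\times Q$ by $G$; for $\SL_2$ this is the reductive analogue above. The two constructions agree when both are formed with stacks \cite{Saf}, but we shall see that the affine quotients can differ.

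Our main result, Theorem \ref{main} with Corollary \ref{cotangent}, needs no hypothesis on the action. Let $X$ be a smooth connected affine $G$-variety, let $H\subset T^*X$ be the zero level set for $U$, and let $\tZ$ be the normalisation of the component of $H$ containing the zero section. Then \emph{$\CC[\tZ]^U$ is finitely generated, and its spectrum has symplectic singularities and contains $X\git U$ as a closed Lagrangian subvariety}. The case $X=G$ recovers the theorems of Ginzburg--Riche and Gannon.

If $G$ has finite generic stabiliser on $T^*X$, or on any smooth affine Hamiltonian variety $M$, we obtain two sharp criteria. By Theorem \ref{fg iff}, \emph{$\CC[H]^U$ is finitely generated if and only if $H$ is normal}. By Theorem \ref{comparison}, \emph{the comparison map $\CC[M_{\mathrm{impl}}]\to\CC[H]^U$ is an isomorphism if and only if the $G$-moment map sends the complement of a codimension two subset of $H$ to regular elements of $\fg$}. These apply to every non-trivial $\GG_a$-representation. Up to trivial summands, $\sym^1\CC^2$ is the only failure of finite generation, and the birational map of Doran and Hoskins is an isomorphism of affine varieties except for $\sym^1\CC^2$ and $\sym^2\CC^2$ (Theorem \ref{additive}). In all cases the normalised additive analogue is hyperk\"ahler outside codimension two.

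The idea is to work over the spectrum $S$ of the invariants of a Borel subgroup, which is automatically of finite type. A generic stability condition gives a crepant orbifold model of $S$, and a dimension estimate shows that $\tZ\to S$ contracts no divisor. The $U$-invariants are then described by a polyhedral divisor on $S$ in the sense of Altmann and Hausen \cite{AH}, and we can apply the minimal model program, whose use for rings of functions on cotangent bundles appears in \cite{FL,Kon}. The cross-sections, Galois covers and commuting torus actions that we use come from Knop \cite{Kn}; see also \cite{Los}. When the generic stabiliser is infinite, we do not treat the other components of $H$. We also do not treat other unipotent groups. Some restriction on the group is necessary by Nagata's counterexample, as $\CC[X]^U$ is always a quotient of $\CC[\tZ]^U$.

Section 2 introduces the principal components of the level set and proves the dimension estimate. Section 3 contains the main theorem, and Section 4 the two criteria. In Section 5 we return to the additive group and compute the exceptional cases.

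\section{Level sets of unipotent moment maps}

Let $G$ be a connected complex reductive group with Borel subgroup $B=TU$ and Weyl group $W$. We identify $\fg^*$ with $\fg$, and $\ft^*$ with $\ft$, by an invariant form. Let $(M,\omega)$ be a smooth connected affine symplectic variety of dimension $2n$, with a Hamiltonian $G$-action, moment map $\mu:M\to\fg$ and quotient $\pi:M\to M\git G$. The zero level set for $U$ is the scheme $H:=\mu^{-1}(\fb)$, and $\mu$ induces a $B$-invariant map
\[ \phi:H\to\fb/\fu=\ft. \]
Recall that the rank of a moment map at a point is the dimension of the orbit of that point.

A function has \emph{weight} $\chi$ if $f(bz)=\chi(b)^{-1}f(z)$ for $b\in B$. A character $\lambda$ of a parabolic subgroup $P\supset B$ is \emph{ample} if the line bundle $\cL_\lambda=G\times_P\CC_{-\lambda}$ on $G/P$ is ample; equivalently, $\langle\lambda,\alpha^\vee\rangle>0$ for all roots $\alpha$ of the unipotent radical $P_u$.

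\subsection{Cross-sections and principal components}

For a Levi subgroup $L\supset T$, let $\fl^\circ$ be the set of $x\in\fl$ for which $\mathrm{ad}\,x$ is invertible on $\fg/\fl$, and let $M_L:=\mu^{-1}(\fl^\circ)$. The map $G\times_L\fl^\circ\to\fg$ is \'etale, and hence so is $G\times_LM_L\to M$. By the symplectic cross-section theorem, $M_L$ is a smooth affine Hamiltonian $L$-variety, and the symplectic complement of $T_mM_L$ is $\fl^\perp\cdot m$. By the Jordan decomposition, $U\times_{U\cap L}(\fb\cap\fl^\circ)\cong(\ft\cap\fl^\circ)+\fu$, so that
\begin{equation}\label{cross}
\phi^{-1}(\ft\cap\fl^\circ)\cong U\times_{U\cap L}(H\cap M_L).
\end{equation}

\begin{defn}\label{principal}
Let $P=LP_u\supset B$ be a parabolic subgroup with $L\supset T$. Let $\Sigma$ be a connected component of $M_L$, and let $L_0$ be the kernel of the $L$-action on $\Sigma$. Suppose that $A:=L/L_0$ is a torus, that its character lattice $\Lambda$ contains an ample character of $P$, and that $\mu(\Sigma)\subset\fa:=\Lambda\otimes\CC\subset\ft$. Then $Z:=\overline{P_u\Sigma}$ is called a \emph{principal component} of $H$.
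\end{defn}

By \eqref{cross}, $P_u\Sigma\cong P_u\times\Sigma$ is open and closed in $\phi^{-1}(\ft\cap\fl^\circ)$, so $Z$ is indeed an irreducible component of $H$. It is $P$-stable. As $\mu(Z)\subset\fa+\fp_u$, the moment map of $P_0:=L_0P_u$ vanishes on $Z$.

\begin{lemma}\label{existence}
\begin{enumerate}[(i)]
\item If the generic stabiliser of $G$ on $M$ is finite, then every component $\Sigma$ of $M_T$ defines a principal component, with $P=B$ and $\fa=\ft$.
\item If $M=T^*X$ for a smooth connected affine $G$-variety $X$, then a unique component of $H$ contains the zero section, and it is principal.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the group $L_0$ is finite, as $G\times_T\Sigma\to M$ is \'etale.

For (ii), choose $f\in\CC[X]^U$ whose weight is in the relative interior of the weight cone, and let $P$ be the stabiliser of $\CC f$. By the local structure theorem \cite{BLV}, \cite[\S2]{Kn}, we have $X_f\cong P_u\times X'$ for a closed $L$-stable subvariety $X'$. All weights of $\CC[X']^{U\cap L}=\CC[X_f]^U$ are characters of $L$, so $L$ acts on $X'$ through a faithful action of a torus $A=L/L_0$. The weight of $f$ lies in $\Lambda$ and is ample; in particular $\fa$ meets $\fl^\circ$.

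The groups $U$, $P_u$ and $P_0$ have the same orbits in $X_f$. Hence $H\cap T^*X_f$ is the conormal bundle $P_u\times T^*X'$ of these orbits, and $\mu$ maps it into $\fa+\fp_u$. On it, $\phi$ is the $A$-moment map of $T^*X'$, which dominates $\fa$. The part lying over $\fa\cap\fl^\circ$ is thus $P_u\times\Sigma'$, where $\Sigma'\subset\mu^{-1}(\fa\cap\fl^\circ)$ is $L$-isomorphic to a dense open subset of $T^*X'$. Since $\dim\Sigma'=\dim M_L$, it is dense in a component $\Sigma$ of $M_L$, which has the required properties.
\end{proof}

\subsection{A dimension estimate}

For cotangent bundles, bounds on the fibres of $\phi$ go back to Vinberg's theorem on the modality of Borel subgroups. Their relation to isotropy appears in \cite{FGT}, and a related specialisation argument is used in \cite{Kon}. We need a bound relative to $\pi$.

\begin{lemma}\label{estimate}
For $t\in\ft$, every irreducible subvariety $C\subset\phi^{-1}(t)$ satisfies $\dim C\le n+\frac12\dim\pi(C)$.
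\end{lemma}
\begin{proof}
By linear algebra, it suffices to show that the generic rank of $\omega|_C$ is at most $\dim\pi(C)$. For a field $F\supset\CC$ and points $g\in G(F)$ and $m\in M(F)$, the definition of the moment map gives
\begin{equation}\label{gauge}
(gm)^*\omega=m^*\omega\pm d\langle\mu(m),g^{-1}dg\rangle\quad\text{in }\Omega^2_{F/\CC}.
\end{equation}
The last term vanishes if $g\in B(F)$ and $m\in\phi^{-1}(t)(F)$, because the $1$-form is then a constant linear combination of logarithmic differentials of characters of $B$.

Let $F$ be an algebraic closure of $\CC(C)$, let $\kappa\subset F$ be the algebraic closure of the function field of $\overline{\pi(C)}$, and let $z\in C(F)$ be the generic point. Choose $m_0\in M(\kappa)$ in the closed orbit over $\pi(z)$. By the Hilbert--Mumford criterion, there is a one-parameter subgroup $\gamma$ of $G_F$ such that $\lim_{s\to0}\gamma(s)z$ exists and lies in $G(F)m_0$. Let $\cO=F[s]_{(s)}$. As $G/B$ is proper, $\gamma(s)=k(s)b(s)$ with $k\in G(\cO)$ and $b\in B(F(s))$. Then
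\[ z(s):=b(s)z=k(s)^{-1}\gamma(s)z \]
is an $\cO$-point of $\phi^{-1}(t)$. By \eqref{gauge}, $z(s)^*\omega=z^*\omega$ over $F(s)$, and hence in the free module $\Omega^2_{\cO/\CC}$. Setting $s=0$ gives $z(0)^*\omega=z^*\omega$, where $z(0)=gm_0$ for some $g\in G(F)$.

The element $\mu(m_0)$ is a $\kappa$-point of one of the finitely many adjoint orbits $O$ meeting $t+\fu$. After moving $m_0$ by $G(\kappa)$, we may assume that $\mu(m_0)$ is a $\CC$-point. Then $d\langle\mu(m_0),g^{-1}dg\rangle$ is, up to sign, the pullback of the Kirillov form by the $F$-point $\mu(z(0))$ of $O\cap(t+\fu)$. This intersection is Lagrangian in $O$, so all its subvarieties are isotropic \cite[Theorem 3.3.7 and Proposition 1.3.30]{CG}. Thus \eqref{gauge} gives $z^*\omega=m_0^*\omega$. This form comes from $\Omega^2_{\kappa/\CC}$, so its rank is at most $\dim\pi(C)$.
\end{proof}

\section{Algebraic symplectic analogues of unipotent quotients}\label{sec main}

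Fix a principal component $Z$ with normalisation $\tZ$, and keep the notation of Definition \ref{principal}. Put $r=\dim A$ and $2d=\dim\Sigma$, so that $\dim P_u=n-d$ and $\dim Z=n+d$. Let
\[ R:=\CC[\tZ]^U=\bigoplus_{\chi\in\Lambda}R_\chi,\qquad K:=\CC(Z)^U=\CC(\Sigma),\qquad K_0:=K^A. \]
Let $\omega_\Sigma$ be the symplectic form of $\Sigma$. By \eqref{gauge}, $\omega_\Sigma$ and $\omega$ have the same pullback to $\tZ$.

The normal variety $Y:=G\times_P\tZ$ is finite over $G/P\times M$ and contains $G\times_L\Sigma$ as an open subset. Hence $Y\to M$ is projective, surjective and generically finite, and $R_0=\CC[Y]^G$ is a finite extension of $\CC[M]^G$. Let $S:=\spec R_0$, a normal affine variety, and let $q:\tZ\to S$ be the natural map. Both $\pi$ and $\phi$ factor through $q$.

\subsection{Stability on a principal component}

Only finitely many subgroups of $A$ occur as stabilisers in $\Sigma$, and for a cocharacter $\eta$ of $A$ the function $\langle\phi,\eta\rangle$ is locally constant on the fixed locus of $\eta$. We can therefore choose finitely many affine hyperplanes
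\[ \{\tau=0\}\subset\fa,\qquad \tau=\langle-,\eta\rangle-c, \]
with $\eta\neq0$ a cocharacter and $c\in\CC$, whose complement $\fa^\circ$ lies in $\fl^\circ$ and such that $A$ has finite stabilisers on $\Sigma^\circ:=\Sigma\cap\phi^{-1}(\fa^\circ)$. We call these hyperplanes \emph{walls}, and also write $\tau$ for $\tau\circ\phi$. As $A$ acts faithfully, $\Sigma^\circ$ is non-empty.

Over $\fa^\circ$, the variety $\tZ$ is $P_u\times\Sigma^\circ$. Thus $\CC[\Sigma^\circ]$ is the localisation of $R$ at the equations of the walls, and over $\fa^\circ$ the variety $S$ is the geometric quotient $\Sigma^\circ/A$. In particular, $R$ and $R_0$ have fraction fields $K$ and $K_0$, and $\dim S=2d-r$.

The ample elements of $\Lambda$ are the lattice points of a non-empty open cone. We fix an ample $\lambda\in\Lambda$ which pairs non-trivially with the cocharacter $\eta$ of every wall, and is non-trivial on each of the finitely many non-trivial subtori of $A$ that arise as the image of a connected stabiliser $T_z^0$ with $z\in\tZ$. The pullback of $\cL_\lambda$ to $Y$ is ample. Its semistable locus has the form $G\times_P\tZ^{ss}$, and its GIT quotient is
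\[ S^+:=\proj\bigoplus_{k\ge0}R_{k\lambda}. \]
The morphism $S^+\to S$ is projective, and is an isomorphism over $\fa^\circ$.

\begin{prop}\label{stable}
\begin{enumerate}[(i)]
\item $Z$ is smooth along the image of $\tZ^{ss}$.
\item $S^+$ is a geometric quotient and has finite quotient singularities.
\item The fibres of $S\to\fa$ have dimension at most $2(d-r)$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that the orbit of $[1,z]$ is closed in the semistable locus. Its stabiliser $P_z$ is then reductive. After moving $z$ by $P$, we may assume that $P_z\subset L$ and that $T_z^0$ is a maximal torus of $P_z$. Then $P_z^0$ and $T_z^0$ have the same image in $A$, and $\lambda$ is trivial on this image by semistability. By the choice of $\lambda$, we have $P_z^0\subset L_0$. The generic stabiliser in $Y$ has dimension $\dim L_0$, so the closed semistable orbits have the maximal dimension. Hence all semistable orbits are closed and the quotient is geometric.

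It follows that at the image in $M$ of any $z\in\tZ^{ss}$, the orbits of $P_0$ and $P$ have dimensions $n-d$ and $n-d+r$. These are the ranks of the two moment maps. The first moment map vanishes on $Z$, which has codimension $n-d$. This proves (i), and shows that $T_zZ$ is the kernel of its differential. The second rank then shows that $\phi:\tZ^{ss}\to\fa$ is smooth. So the non-empty fibres of $S^+\to\fa$ have dimension $2(d-r)$, which gives (iii). Finally, as the dimension of the stabilisers is constant, their identity components act trivially on the slice representations, and Luna's slice theorem gives (ii).
\end{proof}

\begin{prop}\label{divisors}
Every $B$-stable prime divisor $D\subset\tZ$ dominates a prime divisor of $S$. If $D$ does not meet $P_u\times\Sigma^\circ$, then $\phi(D)$ is dense in a wall.
\end{prop}
\begin{proof}
The claim is clear if $D$ meets $P_u\times\Sigma^\circ$. Otherwise $\phi(D)$ lies in a wall; let $j\ge1$ be its codimension in $\fa$. For a component $C$ of a general fibre of $\phi|_D$, Lemma \ref{estimate} and Proposition \ref{stable}(iii) give
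\[ (n+d-1)-(r-j)=\dim C\le n+\tfrac12\dim q(C)\le n+d-r. \]
Hence $j=1$ and $\dim q(C)=2(d-r)$. Therefore $\dim q(D)=2d-r-1$.
\end{proof}

\subsection{Finite generation}

Choose a homomorphism $\Lambda\to K^\times$, $\chi\mapsto f_\chi$, with $f_\chi$ of weight $\chi$, and let $f_1,\dots,f_r$ be the images of a basis $\chi_1,\dots,\chi_r$. Then $K=K_0(f_1,\dots,f_r)$ and, by $A$-invariance,
\[ \omega_\Sigma^d=\Omega\wedge d\log f_1\wedge\dots\wedge d\log f_r \]
for a rational top form $\Omega$ on $S$. Divisorial valuations are normalised to have value group $\ZZ$. For such valuations $w$ of $K$ and $v$ of $K_0$, put
\[ a(w):=1+\ord_w\omega_\Sigma^d,\qquad a(v):=1+\ord_v\Omega. \]
Recall that the restriction of a divisorial valuation to a subfield is trivial or a multiple of a divisorial valuation. For a $B$-stable prime divisor $D\subset\tZ$, the restriction of its valuation $v_D$ to $K$ is non-trivial by Proposition \ref{divisors}; we write $w_D$ for its normalisation. Part (i) below is a form of the usual discrepancy formula for torus actions; compare \cite{LS}.

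\begin{lemma}\label{discrepancy}
\begin{enumerate}[(i)]
\item If $w$ is $A$-invariant and $w|_{K_0}=mv$ with $m\ge1$, then $a(w)=m\,a(v)$.
\item The form $\omega_\Sigma$ is regular at $w_D$. If $\tZ\to M$ is an immersion at the general point of $D$, then $a(w_D)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take a uniformiser $y_1$ for $v$ and units $y_2,\dots,y_{2d-r}$ whose residues form a transcendence basis. Then $\Omega=h\bigwedge d\log y_i$ with $v(h)=a(v)$. The group generated by $y_1,f_1,\dots,f_r$ has a basis $g_0,\dots,g_r$ with $w(g_0)>0$ and $w(g_j)=0$ for $j\geq1$. As $w(y_1)\ne0$, the weights of $g_1,\dots,g_r$ are linearly independent, so their residues are algebraically independent over the residue field of $v$. Hence
\[ \bigwedge_i d\log y_i\wedge\bigwedge_j d\log f_j=\pm\bigwedge_{j\geq 0}d\log g_j\wedge\bigwedge_{i\ge2}d\log y_i \]
has a pole of order exactly one at $w$, and $a(w)=w(h)=m\,a(v)$.

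For (ii), take a smooth model of $K$ on which $w_D$ is a divisor. Near a general point of $D$, the map from $\tZ$ to this model has the form
\[ (u,x_2,\dots,x_{n+d})\mapsto(u^e,x_2,\dots,x_{2d}) \]
in analytic coordinates. A form with a pole along the divisor pulls back to a form with a pole, so $\omega_\Sigma$ is regular. If $\tZ\to M$ is an immersion at this point, then the pullback of $\omega$ has rank at least $2n-2(n-d)=2d$ there. Hence $\omega_\Sigma^d$ does not vanish along the divisor.
\end{proof}

\begin{cor}\label{canonical}
We have $\operatorname{div}\Omega=0$ on $S$, and $a(v)\ge1$ for every divisorial valuation $v$ with a centre on $S$. In particular, $S$ has canonical singularities.
\end{cor}
\begin{proof}
Each prime divisor of $S^+$, with valuation $v$, is dominated by a $B$-stable prime divisor $D$ of $\tZ^{ss}$. By Proposition \ref{stable}(i) and Lemma \ref{discrepancy}, $1=a(w_D)=m\,a(v)$, so $a(v)=1$. Thus $\operatorname{div}\Omega=0$ on $S^+$, and $a$ is the log discrepancy function of $S^+$. It is positive, as quotient singularities are klt. The claims follow because $S^+\to S$ is proper and birational.
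\end{proof}

We write $D\to E$ if the $B$-stable prime divisor $D\subset\tZ$ dominates the prime divisor $E\subset S$. For each $E$ there are finitely many such $D$, and the last proof shows that there is at least one. Write $v_D|_{K_0}=e_Dv_E$ and define a rational linear form $\nu_D$ on $\Lambda$ by $\nu_D(\chi)=v_D(f_\chi)/e_D$. Only finitely many $\nu_D$ are non-zero, and
\begin{equation}\label{order}
v_D(hf_\chi)=e_D\big(v_E(h)+\nu_D(\chi)\big)\qquad(h\in K_0).
\end{equation}
As $\tZ$ is normal and the poles of $hf_\chi$ are $B$-stable, Proposition \ref{divisors} gives
\begin{equation}\label{pieces}
R_\chi=\{hf_\chi:\ h\in K_0,\ v_E(h)+\nu_D(\chi)\ge0\text{ for all }D\to E\}.
\end{equation}

\begin{prop}\label{fg}
The algebra $R$ is finitely generated.
\end{prop}
\begin{proof}
Let $E_1,\dots,E_l$ be the divisors dominated by some $D$ with $\nu_D\ne0$. Since $S$ is affine and klt, it has a small $\mathbb Q$-factorialisation, which is a Mori dream space over $S$ \cite[Corollaries 1.4.3 and 1.3.2]{BCHM}. Hence
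\[ \mathcal C=\bigoplus_{m\in\ZZ^l}H^0\big(S,\cO_S(\textstyle\sum m_iE_i)\big) \]
is finitely generated, and so is the $(\ZZ^l\times\Lambda)$-graded algebra $\mathcal C[\Lambda]$. The inequalities $m_i\le\nu_D(\chi)$, for all $D\to E_i$, define a rational polyhedral cone of degrees $(m,\chi)$. The subalgebra of $\mathcal C[\Lambda]$ with degrees in this cone is finitely generated by Gordan's lemma, and it maps onto $R$ by \eqref{pieces}.
\end{proof}

\subsection{The divisors over a wall}

To see that $\omega_\Sigma$ stays non-degenerate on $\spec R$, we must also control unstable divisors. Fix a prime divisor $E\subset S$ lying over a wall $\{\tau=0\}$ with cocharacter $\eta$. By Proposition \ref{divisors}, $E$ dominates the wall. Each $D\to E$ is $P$-stable, being a component of $q^{-1}(E)$. We call $D$ \emph{exceptional} if $G\times_PD\to M$ is not generically finite onto its image.

\begin{lemma}\label{segment}
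If $D\to E$ and $D'\to E$, then $\nu_D-\nu_{D'}$ is a multiple of $\eta$.
\end{lemma}
\begin{proof}
Write $\phi=\sum t_j\chi_j$ with $t_j\in R_0$. As $\phi$ is the $A$-moment map on $\Sigma$, for a suitable sign the form $\omega_0:=\omega_\Sigma\pm\sum dt_j\wedge d\log f_j$ is $A$-basic, and so is a rational form on $S$. Since $\omega$ is regular on $\tZ$, the form $q^*\omega_0$ has a logarithmic pole along $D$ with residue $\pm e_D\,d(\nu_D\circ\phi)|_D$. In local coordinates as in Lemma \ref{discrepancy}, this says that $\omega_0$ has a logarithmic pole along $E$ with residue $\pm d(\nu_D\circ\phi)|_E$. This residue is independent of $D$, so $\nu_D-\nu_{D'}$ is constant on the wall.
\end{proof}

As $\langle\lambda,\eta\rangle\ne0$, the forms $\nu_D$ with $D\to E$ lie on a segment, possibly a point, whose ends minimise $\nu_D(\lambda)$ and $\nu_D(-\lambda)$ respectively.

\begin{lemma}\label{ends}
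There are divisors $D_E^\pm\to E$ minimising $\nu_D(\pm\lambda)$ such that
\begin{enumerate}[(i)]
\item for some $k>0$, some element of $R_{\pm k\lambda}$ does not vanish identically on $D_E^\pm$;
\item $D_E^-$ is not exceptional.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $k>0$ such that all $k\nu_D(\lambda)$ are integers, and let $c_\pm=\min_{D\to E}\nu_D(\pm k\lambda)$. As $S$ is normal and affine, there is $h\in K_0$ with any prescribed order along $E$ such that $hf_{\pm k\lambda}$ satisfies the inequalities \eqref{pieces} over all other divisors of $S$. Taking $v_E(h)=-c_\pm$ shows that (i) holds for every minimiser.

Now take $v_E(h)=-c_--1$. The poles of $f=hf_{-k\lambda}$ are then exactly the minimisers of $\nu_D(-\lambda)$. Let $v_{k\lambda}$ be a highest weight vector in the irreducible representation $V_{k\lambda}$, and consider the rational map
\[ Y\dashrightarrow V_{k\lambda},\qquad[g,z]\mapsto f(z)\,gv_{k\lambda}. \]
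If all minimisers were exceptional, this map would be regular in codimension one on the Stein factorisation of $Y\to M$, which is normal and birational to $Y$. It would then be regular on $Y$, and $f$ would have no poles. So some minimiser is not exceptional.
\end{proof}

\begin{lemma}\label{immersion}
If $D\to E$ is not exceptional, then $\tZ\to M$ is an immersion at the general point of $D$.
\end{lemma}
\begin{proof}
The map $D\to M$ is finite, hence generically an immersion, and $\tau$ is the pullback of a function on $M$. So it suffices to prove that $v_D(\tau)=1$. Regard $\tau$ as a $G$-invariant function on $Y$. Let $v$ be the valuation of the divisor $G\times_PD$ and $e$ its ramification index over $M$. Then $v(\tau)=v_D(\tau)\ge1$.

The Poisson bracket of $M$ extends to $\CC(Y)$. Take local coordinates $x_1=u^e,x_2,\dots,x_{2n}$ on $M$, where $u$ is a local equation of $G\times_PD$. The derivation $\partial/\partial x_1$ lowers $v$ by at most $e$, and the other partial derivatives do not lower it. By skew-symmetry,
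\[ v(\{\tau,f\})\ge v(\tau)+v(f)-e\qquad(f\in\CC(Y)). \]
On $G\times_L\Sigma$, the Hamiltonian vector field of $\tau$ is $G$-invariant and tangent to $\Sigma$, so it generates the non-trivial action $s\cdot[g,\sigma]=[g,\eta(s)\sigma]$. Taking for $f$ an eigenfunction of non-zero weight, we obtain $v(\tau)\le e$.

Let $\Gamma=\{g\in N_G(L):g\Sigma=\Sigma\}/L$, acting on $G\times_L\Sigma$ by $\gamma[g,\sigma]=[g\gamma^{-1},\gamma\sigma]$. Every element of $\mu(\Sigma)$ has centraliser $L$, so $\Gamma$ acts simply transitively on the non-empty fibres of $G\times_L\Sigma\to M$. Thus $\CC(Y)/\CC(M)$ is Galois with group $\Gamma$. This group acts faithfully on $\fa$, preserves $\Lambda$, and makes $\phi$ equivariant. The inertia group of $v$ has order $e$ and fixes the wall pointwise, since $D$ dominates the wall. The determinant embeds it in $\{\pm1\}$, so $e\le2$. If $e=2$, its generator is a reflection sending $\tau$ to $-\tau$, and so $v(\tau)$ is odd. In both cases $v(\tau)=1$.
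\end{proof}

\subsection{The singularities of the analogue}

A normal variety has \emph{symplectic singularities} if its smooth locus has a symplectic form which extends to a regular form on a resolution. By \cite[Theorem 6]{Nam}, the extension exists whenever the singularities are rational and Gorenstein.

\begin{thm}\label{main}
Let $\tZ$ be the normalisation of a principal component of $H$. Then $\CC[\tZ]^U$ is finitely generated, and $\tZ\git U:=\spec\CC[\tZ]^U$ has symplectic singularities for the form induced by $\omega$.
\end{thm}
\begin{proof}
Finite generation is Proposition \ref{fg}, and $R$ is normal. We claim that
\[ R=\CC[\Sigma^\circ]\cap\bigcap_{E,\pm}\{w_{D_E^\pm}\ge0\}, \]
where $E$ runs over the finitely many prime divisors of $S$ over the walls. Indeed, the right side is graded by $\Lambda$, and by Lemma \ref{segment} the inequalities in \eqref{pieces} for $D_E^\pm$ imply those for all $D\to E$. Any defining family of valuations of a Krull domain contains those of its height one primes \cite[Theorem 12.3]{Mat}. So each prime divisor of $\spec R$ either meets $\Sigma^\circ$ or has valuation $w_{D_E^\pm}$ for some $E$.

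The divisor $D_E^+$ meets $\tZ^{ss}$ by Lemma \ref{ends}(i), and $D_E^-$ is not exceptional. By Proposition \ref{stable}(i) and Lemma \ref{immersion}, the immersion hypothesis of Lemma \ref{discrepancy}(ii) holds for both. Thus $\omega_\Sigma$ is regular and non-degenerate in codimension one on $\spec R$, and hence on its whole smooth locus.

Take an $A$-equivariant resolution of $\spec R$, and let $w$ be the valuation of one of its exceptional divisors. It is $A$-invariant and non-negative on $R$. Suppose that $w$ is trivial on $K_0$. By \eqref{pieces}, every $R_\chi$ is non-zero, so $w(f_\chi)\ge0$ for all $\chi$, and therefore $w(f_\chi)=0$ for all $\chi$. Then $w$ is zero on all non-zero homogeneous elements of $R$. This is impossible, since the ideal of its centre is non-zero and homogeneous. Hence $w|_{K_0}=mv$ with $m\ge1$ and $v$ centred on $S$, and $a(w)=m\,a(v)\ge1$ by Corollary \ref{canonical}. So $\spec R$ has canonical singularities and trivial canonical class. Canonical singularities are rational, so Namikawa's criterion applies.
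\end{proof}

\begin{cor}\label{cotangent}
Let $X$ be any smooth connected affine $G$-variety, and let $Z$ be the component of $H\subset T^*X$ containing the zero section. Then $\tZ\git U$ is an affine variety with symplectic singularities. It contains $X\git U$ as a closed Lagrangian subvariety, and it contains the cotangent bundle of a dense open subset of $X\git U$ as a dense open subset.
\end{cor}
\begin{proof}
Theorem \ref{main} applies by Lemma \ref{existence}(ii). The zero section is normal and meets the smooth locus of $Z$, so it lifts to a section of $\tZ\to X$. Thus restriction $R\to\CC[X]^U$ is surjective. In the notation of Lemma \ref{existence}, the loci where $f\ne0$ in $\tZ\git U$ and $X\git U$ are $T^*X'$ and its zero section.
\end{proof}

\section{Comparison with the reductive analogue}

In this section we assume that the generic stabiliser of $G$ on $M$ is finite. For the principal components given by Lemma \ref{existence}(i), we have $P=B$, $r=\dim T$ and $d=n-\dim U$, and $\lambda$ is regular dominant.

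\subsection{Finite generation on the whole level set}

\begin{lemma}\label{ci}
The scheme $H$ is a reduced complete intersection of codimension $\dim U$ in $M$, and all its components are principal.
\end{lemma}
\begin{proof}
As $\mu$ is dominant, $M_T$ is non-empty and there is a principal component. The corresponding map $S\to M\git G$ is surjective, so by Proposition \ref{stable}(iii) the fibres of $M\git G\to\ft/W$ have dimension at most $2(d-r)$. By Lemma \ref{estimate}, the fibres of $\phi$ have dimension at most $n+d-r$. Each component of $H$ has dimension at least $2n-\dim U=n+d$, so it has exactly this dimension and dominates $\ft$. Away from the root hyperplanes, $H$ is the smooth scheme $U\times M_T$ by \eqref{cross}. Thus all components are principal, and $H$ is Cohen--Macaulay and generically reduced, hence reduced.
\end{proof}

The next proof shows that every failure of normality is locally the one in \cite[Example 3.18]{DH}.

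\begin{thm}\label{fg iff}
The ring $\CC[H]^U$ is finitely generated if and only if $H$ is normal. In this case, each connected component of its spectrum has symplectic singularities.
\end{thm}
\begin{proof}
If $H$ is normal, it is a disjoint union of principal components, and Theorem \ref{main} applies. Suppose that $H$ is not normal. By Serre's criterion, its singular locus has a component $D_0$ of codimension one. Choose a component $Z\supset D_0$ of $H$ and a prime divisor of $\tZ$ over $D_0$, and let $E\subset S$ be the divisor it dominates. By Proposition \ref{divisors}, $D_0$ dominates the hyperplane of a positive root $\alpha$. We first prove that the image $D_1\subset H$ of $D_E^-$ equals $D_0$.

Let $L$ now be the Levi subgroup with roots $\pm\alpha$, and let $\Phi_e,\Phi_h$ be the components of $\mu$ along the root vector and the coroot of $\alpha$. Then $H\cap M_L$ is the hypersurface $\Phi_e=0$ in $M_L$, and its singular points are fixed by the root subgroup $U_\alpha$. By \eqref{cross}, $C:=D_0\cap M_L$ is a $T$-stable irreducible closed subset of codimension two in $M_L$, fixed pointwise by $U_\alpha$. Choose $m\in C$ with closed $T$-orbit. As $m$ is $U_\alpha$-fixed, $\lim_{s\to0}\alpha^\vee(s)m$ exists and is fixed by the root $\SL_2$. This limit lies in $Tm$, so $m$ is itself $\SL_2$-fixed. Hence $t:=\mu(m)$ lies in $\ft$ and has centraliser $L$. Since $Lm=Tm$ and the adjoint orbit of $t$ are closed, $Gm$ is closed.

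The $\SL_2$-representation $T_mM_L$ has finite generic stabiliser, by Luna's slice theorem, and its $U_\alpha$-fixed subspace has codimension at most two. It is therefore the sum of $T^*\CC^2$ and a trivial representation. By the equivariant Darboux theorem, there are analytic coordinates $x_1,x_2,y_1,y_2,\dots$ on $M_L$ at $m$ in which $\Phi_e=x_2y_1$ and $\Phi_h=x_1y_1-x_2y_2$. The locus $\Phi_e=\Phi_h=0$ has three branches:
\begin{equation}\label{branches}
\{x_1=x_2=0\},\qquad\{y_1=y_2=0\},\qquad\{x_2=y_1=0\}.
\end{equation}
The last is the germ of $C$.

The image of $G\times_BD_1$ in $M\times\ft$ is closed and $G$-stable. Its image in $M\git G\times\ft$ is thus closed, so it equals the image of $E$ and contains $(\pi(m),t)$. As $Gm$ is closed, there is a point $z\in D_1\cap Gm$ with $\phi(z)=t$. The semisimple element $\mu(z)\in t+\fu$ is $U$-conjugate to $t$, so $z\in ULm=Bm$. Hence $m\in D_1$, and the irreducible variety $D_1\cap M_L$ contains one of the branches \eqref{branches}. If it contained one of the first two, it would be $\SL_2$-stable. The curves $\{[g,g^{-1}z']:g\in\SL_2\}$, for $z'\in D_1\cap M_L$, would then lie in $G\times_BD_1$ and be contracted in $M$, making $D_E^-$ exceptional. Thus $D_1=D_0$.

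Next, let $h\in\CC[H]^U$ have weight $\chi$ with $\langle\chi,\alpha^\vee\rangle\ne0$, and lift it to $\tilde h\in\CC[M]$. By $U$-invariance, $\{\tilde h,-\}$ preserves the ideal of $H$ and induces a derivation of $\CC[H]$. Derivations preserve the ideal of each component of the singular locus \cite{Sei}. Since $\Phi_h$ vanishes on $D_0$, so does $\{\tilde h,\Phi_h\}|_H=\pm\langle\chi,\alpha^\vee\rangle h$. Thus $h$ vanishes on $D_0$.

By Lemma \ref{ends}, some $f\in R_{-k\lambda}$ does not vanish identically on $D_E^-$. This $f$ is not integral over $\CC[H]^U$: the coefficients in a homogeneous monic equation would have weights $-jk\lambda$ with $j\ge1$, so they would vanish on $D_E^-$.

Finally, regard $\CC[\tZ]$ as a factor of the normalisation of $\CC[H]$. The conductor $\{c\in\CC[\tZ]:c\,\CC[\tZ]\subset\CC[H]\}$ is non-zero and $U$-stable, so it contains an invariant $c\ne0$. Then $R\cong cR$ is an ideal of $\CC[H]^U$. It is not a finite module, as $f$ is not integral. Hence $\CC[H]^U$ is not even noetherian.
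\end{proof}

\subsection{The comparison morphism}

Write $T^*(G/U)=G\times_U\fb$, which is a $T$-torsor over $\widetilde\fg=G\times_B\fb$, and let $Q=\spec\CC[T^*(G/U)]$. We choose signs so that the natural map $Q\to\fg$ is minus the moment map. The reductive analogue is then the affine scheme of finite type
\[ M_{\mathrm{impl}}:=(M\times_\fg Q)\git G. \]
Since $M\times_\fg T^*(G/U)=G\times_UH$, restriction defines a homomorphism
\[ i^*:\CC[M_{\mathrm{impl}}]\to\CC[H]^U. \]

We use two known results. The first is that $H^j(T^*(G/B),\cL_\chi)=0$ for $j>0$ and $\chi$ dominant \cite{Bro}. The same then holds on $\widetilde\fg$, since $\sym\fb^*$ has a $B$-stable filtration with associated graded $\sym\ft^*\otimes\sym\fu^*$. The second is the Gelfand--Graev action \cite{GR,GK}: the $T$-action on $Q$ extends to an action of $T\rtimes W$ commuting with $G$, for which $Q\to\fg\times\ft$ is equivariant, with $W$ acting only on $\ft$. This is stated for semisimple groups. We may replace $G$ by a finite cover which is the product of a torus and a simply connected group, as this changes neither side of $i^*$.

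Let $H^{\reg}\subset H$ be the dense open subset of points $z$ for which $\mu(z)$ is a regular element of $\fg$.

\begin{thm}\label{comparison}
The map $i^*$ is injective, and it is bijective in every dominant weight. It is an isomorphism if and only if $H\smallsetminus H^{\reg}$ has codimension at least two in $H$.
\end{thm}
\begin{proof}
The subvariety $\widetilde\fg\subset G/B\times\fg$ is the zero locus of a regular section of a vector bundle of rank $\dim U$. By Lemma \ref{ci}, its pullback to $G/B\times M$ is still regular, with zero locus $G\times_BH$. So $M$ and $\widetilde\fg$ are Tor-independent over $\fg$, and
\[ R\Gamma(G\times_BH,\cL_\chi)\cong\CC[M]\otimes^{\mathbf L}_{\CC[\fg]}R\Gamma(\widetilde\fg,\cL_\chi). \]
For $\chi$ dominant, $R\Gamma(\widetilde\fg,\cL_\chi)$ is the weight space $\CC[Q]_\chi$, placed in degree zero. Taking $H^0$ and then $G$-invariants shows that $i^*$ is bijective in weight $\chi$.

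Over the regular elements of $\fg$, we have $\widetilde\fg\cong\fg\times_{\ft/W}\ft$. So $T^*(G/U)\to\fg$ is affine there, and $T^*(G/U)$ coincides there with $Q$. Hence $W$ acts on $G\times_UH^{\reg}$, covering its action on $G\times_BH^{\reg}\subset M\times\ft$, and the composite
\[ \CC[M_{\mathrm{impl}}]\xrightarrow{\ i^*\ }\CC[H]^U\subset\CC[H^{\reg}]^U \]
is $T\rtimes W$-equivariant. The kernel of $i^*$ is $W$-stable and has no dominant weights, so it is zero. If the codimension condition holds, then $\CC[H]=\CC[H^{\reg}]$, as $H$ is Cohen--Macaulay, and the cokernel vanishes for the same reason.

Conversely, suppose that $i^*$ is surjective. Then $\CC[H]^U$ is $W$-stable and finitely generated, so $H$ is normal by Theorem \ref{fg iff}. Suppose that $H\smallsetminus H^{\reg}$ contains a prime divisor $D$, lying in the component $Z$. Then $D\to E$ for a divisor $E$ over the hyperplane of some root $\alpha$. By Lemma \ref{ends}, choose $f\in R_{-k\lambda}$ not vanishing identically on $D^-:=D_E^-$, and extend it by zero to $H$.

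The variety of Borel subalgebras containing a non-regular element has no isolated points. Hence $G\times_B(H\smallsetminus H^{\reg})$ is covered by complete curves contracted in $M$, on which $\cL_{-k\lambda}$ has negative degree. Thus $f$ vanishes on $H\smallsetminus H^{\reg}$. In particular, $v_D(f)>0$ and $D^-$ meets $H^{\reg}$. The reflection $s_\alpha$ fixes $G\times_B(D^-\cap H^{\reg})$ pointwise, so $s_\alpha f$ does not vanish identically on $D^-$ either. By Lemma \ref{segment}, $\nu_D-\nu_{D^-}$ is a multiple of $\alpha^\vee$, and \eqref{order} gives
\[ v_D(s_\alpha f)=e_D(\nu_D-\nu_{D^-})(-ks_\alpha\lambda)=-v_D(f)<0. \]
This contradicts the regularity of $s_\alpha f$ on $H$.
\end{proof}

\begin{rmk}
The non-regular elements have codimension at least two in $\fb$. Hence $i^*$ is an isomorphism whenever $\mu$ is flat.
\end{rmk}

\section{Representations of the additive group}

Let $V$ be a non-trivial $\GG_a$-representation. Extend it to $G=\SL_2$, and write $V=V'\oplus V^G$ and $M=T^*V$. Here $Q=T^*\AA^2$, so $M_{\mathrm{impl}}$ is the reduction $\mu_{\SL_2}^{-1}(0)\git\SL_2$ of $T^*(V\times\AA^2)$. The map $i^*$ is induced by the embedding $i$ of \cite[\S4]{DH}, which sends $z\in H$ to the unique point of $\mu_{\SL_2}^{-1}(0)$ over $(z,(1,0))\in T^*V\times\AA^2$.

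\begin{thm}\label{additive}
\begin{enumerate}[(i)]
\item The ring $\CC[H]^{\GG_a}$ is finitely generated if and only if $V'\not\cong\sym^1\CC^2$. In this case $H\git\GG_a$ has symplectic singularities.
\item The map $i$ induces an isomorphism $\spec\CC[H]^{\GG_a}\cong\mu_{\SL_2}^{-1}(0)\git\SL_2$ if and only if $V'$ is neither $\sym^1\CC^2$ nor $\sym^2\CC^2$.
\end{enumerate}
\end{thm}
\begin{proof}
Trivial summands contribute an affine space factor throughout, so we may assume that $V=\bigoplus\sym^{k_j}\CC^2$ with all $k_j\ge1$. The stabiliser of a non-zero vector has dimension at most one. If it is infinite, the vector lies in $GV^T$ or $GV^U$, and these sets have codimension at least $2\sum\lceil k_j/2\rceil-2$ and $\sum k_j-1$. So the generic stabiliser is finite, except for $\sym^1\CC^2$ and $\sym^2\CC^2$, where it has dimension one. Applied to $V\oplus V^*$, this shows that the hypothesis of Section 4 always holds.

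The level set $H$ is a quadric cone of rank $2\sum k_j$, so it is normal exactly when $V\not\cong\sym^1\CC^2$ \cite[Proposition 3.10]{DH}. Now (i) follows from Theorem \ref{fg iff}.

For (ii), $H\smallsetminus H^{\reg}=\mu^{-1}(0)$ is the union of the conormal spaces to the $G$-orbits in $V$. Over the locus $V_{(j)}$ where the stabiliser has dimension $j$, it has dimension $\dim V_{(j)}+\dim V-3+j$. It therefore has codimension at least two in $H$ if and only if $\operatorname{codim}V_{(j)}\ge j$ for all $j$. This fails for $j=1$ in the two excluded cases. In all other cases it holds, as $V_{(1)}$ is not dense, $V_{(2)}$ is empty, $V_{(3)}=\{0\}$ and $\dim V\ge4$. We conclude by Theorem \ref{comparison}.
\end{proof}

The isomorphism in (ii) preserves the symplectic forms by \cite[Theorem 4.4]{DH}. That its target has symplectic singularities was proved in \cite{HSS}. We finish with the two exceptions.

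\begin{ex}\label{sym1}
For $V=\sym^1\CC^2$, the level set $\{x_2y_1=0\}$ has two components, each with quotient $\AA^2$ \cite[\S6.1]{DH}.
\end{ex}

\begin{ex}\label{sym2}
For $V=\sym^2\CC^2$, generators of $R$ were computed in \cite[\S6.2]{DH}. We show that $H\git\GG_a$ is the closure of the minimal nilpotent orbit of $\mathfrak{sl}_3$.

In dual coordinates $x_i,y_i$ we have $H=\{2x_2y_1+x_3y_2=0\}$. Away from the divisor $D=\{x_3=y_1=0\}$, the function $s=x_2/x_3=-y_2/(2y_1)$ is regular and satisfies $s(c\cdot z)=s(z)+c$ for $c\in\GG_a$. Hence $\CC[H\smallsetminus D]^{\GG_a}$ is the polynomial ring on $x_3,y_1$, of weight $\alpha$, and $p=x_1-sx_2$, $p'=y_3+sy_2/2$, of weight $-\alpha$. Along $D$, the functions $p,p'$ have simple poles, while $x_3$, $y_1$ and
\[ \tau=x_1y_1-x_3y_3=py_1-p'x_3 \]
have simple zeros. Thus $R_0=\CC[x_3p,x_3p',y_1p,y_1p']$. By Proposition \ref{divisors}, $D$ dominates the prime divisor $\{\tau=0\}$ of $S$, so a polynomial $f$ of weight $j\alpha$ has $v_D(f)=\ord_\tau f+j$. Therefore
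\[ R=\CC[x_3,\ y_1,\ x_3p,\ x_3p',\ y_1p,\ y_1p',\ \tau p,\ \tau p']. \]
Regard $(p,p')$ as affine coordinates on $\mathbb P^2$ with momenta $(y_1,-x_3)$. The eight generators span the components of the $\SL_3$-moment map of $T^*\mathbb P^2$, whose image is the minimal orbit closure.
\end{ex}

\begin{cor}
For every non-trivial $\GG_a$-representation and every component $Z$ of $H$, the variety $\tZ\git\GG_a$ is homeomorphic to a hyperk\"ahler quotient of a flat space by a compact group. In particular, it is hyperk\"ahler outside a closed subset of codimension at least two.
\end{cor}
\begin{proof}
By Theorem \ref{additive} and Examples \ref{sym1} and \ref{sym2}, this variety is the algebraic symplectic reduction of a cotangent representation of $\SL_2$, of the trivial group, or of $\GG_m$. The first claim is then the Kempf--Ness theorem. The finitely many orbit type strata are hyperk\"ahler manifolds \cite{DS}, so they have even complex dimension, and the open stratum has complement of codimension at least two.
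\end{proof}

This gives the codimension two statement expected in \cite[Remark 4.6]{DH}, with the proviso that in the two exceptional cases the metric is not obtained from $i$.

\begin{thebibliography}{99}
\bibitem{AH} K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. 334 (2006).
\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem{BLV} M.~Brion, D.~Luna and T.~Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. 84 (1986).
\bibitem{Bro} B.~Broer, \emph{Line bundles on the cotangent bundle of the flag variety}, Invent. Math. 113 (1993).
\bibitem{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem{CM} P.~Crooks and M.~Mayrand, \emph{Universal hyperk\"ahler implosion and the cotangent bundle of the basic affine space}, arXiv:2612.46919.
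\bibitem{DKS} A.~Dancer, F.~Kirwan and A.~Swann, \emph{Implosion for hyperk\"ahler manifolds}, Compos. Math. 149 (2013).
\bibitem{DS} A.~Dancer and A.~Swann, \emph{The geometry of singular quaternionic K\"ahler quotients}, Internat. J. Math. 8 (1997).
\bibitem{DH} B.~Doran and V.~Hoskins, \emph{Algebraic symplectic analogues of additive quotients}, arXiv:1512.07513.
\bibitem{FGT} M.~Finkelberg, V.~Ginzburg and R.~Travkin, \emph{Lagrangian subvarieties of hyperspherical varieties}, arXiv:2310.19770.
\bibitem{FL} B.~Fu and J.~Liu, \emph{The affine closure of cotangent bundles of horospherical spaces}, arXiv:2502.06383.
\bibitem{Gan} T.~Gannon, \emph{Proof of the Ginzburg--Kazhdan conjecture}, Adv. Math. 448 (2024).
\bibitem{GK} V.~Ginzburg and D.~Kazhdan, \emph{Differential operators on $G/U$ and the Gelfand--Graev action}, Adv. Math. 403 (2022).
\bibitem{GR} V.~Ginzburg and S.~Riche, \emph{Differential operators on $G/U$ and the affine Grassmannian}, J. Inst. Math. Jussieu 14 (2015).
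\bibitem{HSS} H.-C.~Herbig, G.~Schwarz and C.~Seaton, \emph{Symplectic quotients have symplectic singularities}, Compos. Math. 156 (2020).
\bibitem{Jia} B.~Jia, \emph{The affine closure of $T^*(\SL_n/U)$}, arXiv:2112.08649.
\bibitem{Kn} F.~Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. 116 (1994).
\bibitem{Kon} N.~Kononenko, \emph{Affinizations of cotangent bundles of reductive group compactifications}, arXiv:2612.34489.
\bibitem{LS} A.~Liendo and H.~S\"u\ss, \emph{Normal singularities with torus actions}, Tohoku Math. J. 65 (2013).
\bibitem{Los} I.~Losev, \emph{On fibers of algebraic invariant moment maps}, Transform. Groups 14 (2009).
\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.
\bibitem{Nam} Y.~Namikawa, \emph{Extension of 2-forms and symplectic varieties}, J. Reine Angew. Math. 539 (2001).
\bibitem{Saf} P.~Safronov, \emph{Symplectic implosion and the Grothendieck--Springer resolution}, arXiv:1411.2962.
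\bibitem{Sei} A.~Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. 89 (1967).
\end{thebibliography}

\end{document}
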